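\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{definition}{\paragraph{Definition.}}{\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Sinfty}{S_\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\title{On the Limit Set and the Rate of Density\\ of Iterated Line Segment Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Start with a finite set $S_1$ in the plane, and obtain $S_{k+1}$ from $S_k$ by adding all crossings of segments spanned by $S_k$. Gr\"une and Kamali proved that, unless the process stops, the new points are dense in an explicit convex polygon~$K$. We determine which points are produced and how fast they fill~$K$, for every starting configuration. The new points are exactly the points of $K$, interior to the convex hull of $S_1$, that can be constructed from $S_1$ with an unrestricted straightedge. The radius of the largest hole that $S_k$ leaves in $K$ is $\Theta(1/k)$, $\Theta(\mu^{-k})$ with $\mu>1$, or $\exp(-\Theta(4^k))$, and a simple criterion tells which case occurs. On compact regions in the interior of $K$ the last rate always holds. For algebraic starting points we also find the step in which each point of such a region appears, up to an additive constant.
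\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S=S_1$ be a finite set of points in the Euclidean plane. We put
\[
S_{k+1}:=S_k\cup\{x \mid \{x\}=pq\cap rs \text{ for some } p,q,r,s\in S_k\},
\qquad \Sinfty:=\bigcup_{k\ge1}S_k,
\]
where $pq$ is the closed segment from $p$ to $q$. The configuration $S$ is \emph{exceptional} if $\Sinfty$ is finite; these configurations are listed in~\cite{Junk,GK}. Writing $\ch$ for the convex hull, let
\[
K=K(S):=\bigcap_{p\in S}\ch(S\setminus\{p\}).
\]
Our starting point is the following result of Gr\"une and Kamali~\cite[Theorem~1, Lemmas~2 and~8]{GK}.

\begin{theorem}[Gr\"une and Kamali]\label{thm:GK}
If $S$ is not exceptional, then $K$ is a convex polygon with nonempty interior and with vertices in $S_2$. Moreover, $\Sinfty\setminus S\subseteq K$, and $\Sinfty$ is dense in $K$.
\end{theorem}

This identifies the closure of $\Sinfty$. In this article we identify $\Sinfty$ itself, and we find the rate at which $S_k$ becomes dense.

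The closest other work is by Klein and Kutz~\cite{KK}. They gave a different density proof for five points in convex position and deduced that every non-exceptional set has dilation greater than~$1$. Neither paper states a rate of density. The proof in~\cite{GK} does produce all rational points on the sides of one special triangle, and we will reuse that construction. More recently, Card\'o~\cite{Cardo} studied the lattice of convex sets generated by $S$, whose one-point elements form $\Sinfty$.

The iteration with whole lines in place of segments was shown to give a dense set by Ismailescu and Radoi\v{c}i\'c~\cite{IR} and by Hillar and Rhea~\cite{HR}. The latter also asked when all rational points are obtained. Cooper and Walters~\cite{CW} used an incidence bound of Szemer\'edi--Trotter type to show that the number of points in that iteration grows doubly exponentially.

Let $\Pi$ be the smallest subset of the real projective plane that contains $S$ and contains the common point of any two distinct lines spanned by its points. Clearly $\Sinfty\subseteq\Pi$. Our first result says that, apart from the restriction to a region, nothing is lost by never extending a segment.

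\begin{theorem}\label{thm:exact}
If $S$ is not exceptional, then
\[
\Sinfty=S\cup\bigl(\Pi\cap K\cap\inter\ch(S)\bigr).
\]
In particular, if $S\subset\Q^2$, then $\Sinfty=S\cup(\Q^2\cap K\cap\inter\ch(S))$.
\end{theorem}

We measure the density of $S_k$ in a set $U\subseteq K$ by
\[
\rho_k(U):=\sup_{x\in U}\dist(x,S_k).
\]
Thus $\rho_k(K)$ is the Hausdorff distance between $S_k$ and the closure of $\Sinfty$, and the density statement of Theorem~\ref{thm:GK} says that $\rho_k(K)\to0$. Two features of the boundary of $K$ can slow down this convergence.

\begin{definition}
An edge of $K$ is \emph{outer} if it lies on the boundary of $\ch(S)$. A vertex $v$ of $K$ is \emph{blind} if the closed angle vertically opposite to the angle of $K$ at $v$ contains no point of $S\setminus\{v\}$. The \emph{slow set} $Z$ is the union of the closed outer edges and the blind vertices.
\end{definition}

Our main result covers all non-exceptional configurations.

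\begin{theorem}\label{thm:rate}
Let $S$ be non-exceptional. For every compact set $U\subseteq K\setminus Z$ with nonempty interior,
\[
\rho_k(U)=\exp(-\Theta(4^k))\qquad(k\to\infty).
\]
For the whole polygon there are three cases.
\begin{enumerate}
\item If some side of $\ch(S)$ contains exactly three points of $S$, then $\rho_k(K)=\Theta(1/k)$.
\item If there is no such side but $Z\ne\emptyset$, then $\rho_k(K)=\Theta(\mu^{-k})$ for some $\mu>1$.
\item If $Z=\emptyset$, then $\rho_k(K)=\exp(-\Theta(4^k))$.
\end{enumerate}
\end{theorem}

In the second case, $\mu$ is the least of the numbers attached to the blind vertices in Lemma~\ref{lem:boundary} and to the outer edges in Lemma~\ref{lem:growth}. All three cases occur. A triangle with the midpoints of its sides belongs to the first. The five points $(0,0)$, $(1,0)$, $(0,1)$, $(-2,1)$, $(1,-2)$ belong to the second, with $\mu=2$. The vertex set of any convex polygon with at least five vertices belongs to the third. The implied constants depend on $S$ and $U$, and we do not determine them.

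For algebraic configurations we can also say when each individual point appears. Let $\gen(x):=\min\{k\mid x\in S_k\}$ be the \emph{generation} of $x$, with $\gen(x)=\infty$ for $x\notin\Sinfty$. For an algebraic point $x=(x_1,x_2)$ let $h(x)$ be the absolute logarithmic Weil height of $(x_1:x_2:1)$. For instance, $h(a/n,b/n)=\log\max(|a|,|b|,|n|)$ if $a,b,n$ are integers without a common factor.

\begin{theorem}\label{thm:height}
Let $S$ be non-exceptional with algebraic coordinates, and let $U\subseteq K\setminus Z$ be compact. Then
\[
\gen(x)=\log_4(1+h(x))+O(1)\qquad\text{for all } x\in\Pi\cap U.
\]
Moreover, every point of $U$ that the iteration with whole lines produces in $k$ steps has generation at most $k+O(1)$.
\end{theorem}

Section~\ref{sec:slow} describes the slow set. In Section~\ref{sec:arith} we find a triangle in which each arithmetic operation takes a bounded number of steps. Section~\ref{sec:int} shows that the integer $n$ is obtained there after $\log_4\log n+O(1)$ steps. In Section~\ref{sec:spread} we pass from the triangle to $K\setminus Z$ and prove Theorems~\ref{thm:exact} and~\ref{thm:height}. The last section treats the neighborhood of $Z$ and completes the proof of Theorem~\ref{thm:rate}.

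From now on $S$ is non-exceptional. The letters $c$ and $C$ denote positive constants that may change from one occurrence to the next. They may depend on $S$ and on objects that have been fixed, but never on $k$ or on the point being constructed.

\section{Outer edges and blind vertices}\label{sec:slow}

We first express the slow set in terms of the starting points.

\begin{lemma}\label{lem:boundary}
\begin{enumerate}
\item[]
\item Every point of $\Sinfty$ on the boundary of $\ch(S)$ belongs to $S$.
\item Let $P_0,\dots,P_m$ be the points of $S$ on a side of $\ch(S)$, in order. Then $K$ misses this side if $m=1$, and meets it in $P_1P_{m-1}$ if $m\ge2$. Thus outer edges correspond to sides with at least four points of $S$.
\item Every blind vertex $v$ belongs to $S$. There are affine coordinates in which $v$ is the origin, the angle of $K$ at $v$ is the quadrant $Q=\{x,y\ge0\}$, and $S\setminus Q$ consists of two points
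\[
L=\tfrac1a(-\mu,1),\qquad N=\tfrac1b(1,-\mu),\qquad a,b>0,\quad \mu\ge1.
\]
\item The blind vertices with $\mu=1$ are precisely the middle points of those sides of $\ch(S)$ that contain exactly three points of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If a boundary point of $\ch(S)$ is an inner point of two segments in $\ch(S)$, then both lie on a supporting line through that point, so they overlap.

2. The set $\ch(S\setminus\{p\})$ meets the side in $\ch(\{P_0,\dots,P_m\}\setminus\{p\})$. Intersect these sets over all $p\in S$.

3. Choose coordinates in which the angle is $Q$. The line through an edge of $K$ supports some $\ch(S\setminus\{p\})$, so at most one point of $S$ has $x<0$. If there were none, the edge on the $y$-axis would be outer, and part~2 would give a point of $S$ on the negative $y$-axis, contrary to blindness. So there is exactly one such point $L$, and by blindness its $y$-coordinate is positive. The point $N$ is found in the same way. Rescaling one axis gives the stated form with $\mu>0$. If $\mu<1$, then $x+y>0$ on $S\setminus\{v\}$, which contradicts $v\in K\subseteq\ch(S\setminus\{v\})$. Finally, $v\in S_2$, and by blindness no segment spanned by $S$ other than $LN$ has $v$ as an inner point. Hence $v\in S$.

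4. If $\mu=1$, then $x+y\ge0$ on $S$, with equality just at $L$, $v$ and $N$. Conversely, let $v$ be the middle one of exactly three points on a side. By part~2 the line through this side meets $K$ only in $v$. So $v$ is a vertex of $K$, and the opposite angle meets $\ch(S)$ only in $v$. Thus $v$ is blind. We have $\mu=1$, because for $\mu>1$ the origin is interior to the triangle formed by $L$, $N$ and any interior point of $K$.
\end{proof}

\section{Arithmetic in a triangle}\label{sec:arith}

We identify $\R^2$ with the plane $\R^2\times\{1\}$ in $\R^3$, and let a nonzero vector stand for the projective point that it spans. A vector is \emph{positive} if it is a positive multiple of a point of this plane. The segment between two positive vectors consists of their nonzero nonnegative combinations.

The first lemma is the construction of Gr\"une and Kamali~\cite[Sections~3 and~4]{GK}, written in homogeneous coordinates.

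\begin{lemma}\label{lem:basis}
There is a basis $e_1,e_2,e_3$ of $\R^3$, defined over the field generated by the coordinates of $S$, with the following property. If $z_1,z_2,z_3\ge-1$ are integers with positive sum, then $\sum z_ie_i$ is positive and belongs to $\Sinfty$.
\end{lemma}

\begin{proof}
By density, $\Sinfty$ contains the vertices $A_1,\dots,A_5$ of a convex pentagon. The diagonal $A_1A_3$ crosses $A_2A_4$ and $A_2A_5$. Take positive vectors for $A_2,A_4,A_5$ as a temporary basis, scaled so that these two crossings are $u_1=(1,1,0)$ and $u_2=(1,0,1)$. This can be done over the stated field. Then $\Sinfty$ contains
\begin{align*}
u_3&=(1,1,1)=u_1A_5\cap u_2A_4, & f_3&=(2,1,1)=A_2u_3\cap u_1u_2,\\
f_2&=(2,2,1)=f_3A_4\cap u_1u_3, & f_1&=(2,1,2)=f_3A_5\cap u_2u_3.
\end{align*}
For $\{i,j,l\}=\{1,2,3\}$ we have $2u_i=f_j+f_l-f_i$. So for integers $\alpha\ge\beta>0$, the segment from $\beta f_i+(\alpha-\beta)f_j$ to $u_i$ meets $f_jf_l$ exactly in $\alpha f_j+\beta f_l$. By induction on the sum of the coefficients, every nonzero combination of two of the $f_i$ with nonnegative integer coefficients lies in $\Sinfty$. Intersecting two segments from the vertices to the opposite sides gives the same for combinations of all three.

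Now put $e_i:=f_i+f_1+f_2+f_3$. Then $\sum z_ie_i=\sum(z_i+z_1+z_2+z_3)f_i$ is such a combination.
\end{proof}

Until the end of Section~\ref{sec:spread}, triples denote coordinates in this basis. Let $T$ be the triangle $e_1e_2e_3$. All its rational points lie in $\Sinfty$, so $T\subseteq K$.

\begin{definition}
For a real number $t>0$ and $i\ne j$, put $[t]_{ij}:=te_i+e_j$ and
\[
\cost(t):=\max_{i\ne j}\gen([t]_{ij}).
\]
Put $\cost(-t):=\cost(t)$ and $\cost(0):=0$. For a projective point $x$, let $\cost(x)$ be the minimum of $\max_i\cost(w_i)$ over all vectors $(w_1,w_2,w_3)$ representing $x$.
\end{definition}

Doing arithmetic by intersecting lines is an idea of von Staudt. We need a version in which no segment is extended and the number of steps does not depend on the arguments.

\begin{lemma}\label{lem:arith}
For all real $s,t$, each of $s+t$, $s-t$, $st$ and, if $t\neq 0$, $s/t$ has cost at most $\max(\cost(s),\cost(t))+C$.
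\end{lemma}

\begin{proof}
We use the following \emph{move}. Let $w$ be a vector with nonnegative coordinates and $w_i>0$. Let the \emph{center} $z$ be one of the finitely many vectors of Lemma~\ref{lem:basis} with $z_i=-1$ and all coordinates at most~$4$. If $w+w_iz$ has nonnegative coordinates, it is the only common point of $wz$ and the side of $T$ opposite to $e_i$. Hence $\gen(w+w_iz)\le\gen(w)+C$.

Let $\{i,j,l\}=\{1,2,3\}$ and $\lambda\in\{2,4\}$. The center $\lambda e_l-e_i$ moves $[t]_{ij}$ to $[\lambda t]_{lj}$, and the center $\lambda e_l-e_j$ moves it to $[t/\lambda]_{il}$. This gives the chains
\[
[t]_{ij}\to[2t]_{lj}\to[t]_{li},\qquad
[t]_{ij}\to[2t]_{lj}\to[t/2]_{li}\to[t]_{ji}.
\]
They connect all six ordered pairs of indices. Therefore $\cost(t)\le\gen([t]_{ij})+C$ for each single pair $(i,j)$.

Call an operation \emph{cheap} if the cost of its result exceeds the largest cost of its arguments by at most a constant. It suffices to consider positive arguments. The chains show that doubling and halving are cheap. Inversion is cheap because $[t]_{ij}$ and $[1/t]_{ji}$ are the same point. The centers $(-1,\pm1,4)$ move $(1,t,0)$ to $(0,t\pm1,4)$, so $t\mapsto t+1$ is cheap, and so is $t\mapsto t-1$ for $t>1$.

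The segments from $e_3$ to $(1,s,0)$ and from $e_2$ to $(1,0,t)$ cross in $(1,s,t)$. Thus
\begin{equation}\label{eq:write}
\gen(1,s,t)\le\max(\cost(s),\cost(t))+C\qquad(s,t>0).
\end{equation}
The center $(-1,2,0)$ moves this point to $(0,s+2,t)$, so $(s,t)\mapsto(s+2)/t$ is cheap. For $s>1$ we apply this operation to $2(s-1)$ and $2/t$, and obtain $st$. For $s<1$ we multiply the inverses and invert. So multiplication and division are cheap. Finally, $s+t=t(s/t+1)$, and $s-t=t(s/t-1)$ for $s>t$.
\end{proof}

The real numbers of finite cost therefore form a field $F$. By an \emph{$F$-line} we mean a line with an equation over $F$.

\begin{lemma}\label{lem:field}
We have $\Pi=\PP^2(F)$, and $\gen(x)\le\cost(x)+C$ for all $x\in\Pi\cap\inter T$.
\end{lemma}

\begin{proof}
By \eqref{eq:write} and Lemma~\ref{lem:arith}, the inequality holds on $\PP^2(F)\cap\inter T$, so this set lies in $\Sinfty$. Conversely, let $(1,s,t)\in\Sinfty\cap\inter T$. The moves with centers $(-1,2,0)$ and $(-1,0,2)$ show that $\alpha=(s+2)/t$ and $\beta=s/(t+2)$ lie in $F$. Hence so do $t=2(1+\beta)/(\alpha-\beta)$ and $s=\alpha t-2$.

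Let $p\in S$, and let $a\ne p$ be a rational point of $\inter T$. The segment $pa$ crosses some segment with rational endpoints in $\inter T$ at a point other than $a$. This crossing lies in $\Sinfty\cap\inter T\subseteq\PP^2(F)$, so $p$ and $a$ span an $F$-line. Two choices of $a$ give $p\in\PP^2(F)$. It follows that $\Pi\subseteq\PP^2(F)$.

Finally, each point of $\PP^2(F)$ lies on two $F$-lines that meet $\inter T$. Both contain infinitely many points of $\Sinfty$, so the point belongs to $\Pi$.
\end{proof}

\section{The cost of an integer}\label{sec:int}

Lemma~\ref{lem:arith} alone gives $\cost(n)=O(\log\log n)$, with an unspecified factor. To reach the base~$4$ in Theorem~\ref{thm:rate}, we may waste only a bounded number of steps in total. We will show that one step leads from almost all rational points of norm at most $H$ to almost all those of norm nearly $H^4$. Arithmetic is used only once, at the end, to remove the exceptions.

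In this section $e_1,e_2,e_3$ are declared orthonormal, and distances between projective points are angles. A rational point or line is given by a primitive integer vector, unique up to sign, whose length we call its \emph{norm}. Incidence means orthogonality. An \emph{arc of length $\theta$} on the line $\ell$ is the set of directions in an open sector of angle $\theta$ in the plane $\ell^\perp$. Dually we speak of arcs in the pencil of lines through a point.

For a primitive vector $\ell$, the planar lattice $\ell^\perp\cap\Z^3$ has covolume $|\ell|$. We need two standard facts about a planar lattice with covolume $D$ and shortest nonzero vector of length $\lambda$, and the disc of radius $R$ about the origin.
\begin{itemize}
\item[(L1)] The disc contains $O(1+R^2/D)$ primitive lattice vectors. Indeed, if there are more than two, then angularly consecutive ones span non-overlapping triangles of area at least $D/2$ with the origin.
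\item[(L2)] A convex subset of the disc with area $A$ contains $A/D+O(1+R/\lambda)$ lattice points. Indeed, the linear map sending a reduced basis to the standard basis of $\Z^2$ turns it into a convex set of area $A/D$ and perimeter $O(R/\lambda)$.
\end{itemize}
We also use the Szemer\'edi--Trotter theorem~\cite{ST}: given $n$ points in the real projective plane and $r\ge2$, there are $O(n^2/r^3+n/r)$ lines containing at least $r$ of them.

\begin{lemma}\label{lem:halfstep}
There are absolute constants $M_0$ and $C$ with the following property. Let $M_0\le M\le H$, $M^{-1/8}\le\theta\le1$, $0<\delta\le1$ and $H':=H^2/M$. Let $B$ be a set of at most $\delta H^3$ rational points. Then at most
\[
C\,(\theta^{-3}\delta^2+M^{-1/2})\,H'^3
\]
rational lines of norm at most $H'$ contain an arc of length $\theta$ in which every rational point of norm at most $H$ belongs to $B$. The same holds with points and lines interchanged.
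\end{lemma}

\begin{proof}
Put $R:=HM^{-3/4}$, so that $R\le H\le H'$. We discard the lines that contain a rational point $w$ of norm at most $R$. By (L1), applied in $w^\perp$, their number is at most
\[
\sum_{w\in\Z^3,\ 0<|w|\le R}O(1+H'^2/|w|)=O(H'^2R^2)=O(M^{-1/2}H'^3).
\]
For a remaining line $\ell$, the lattice $\ell^\perp\cap\Z^3$ has $D\le H'$ and $\lambda>R$. Let $\Sigma\subset\ell^\perp$ be a sector of angle $\theta$ and radius $H$. Its area $A$ satisfies $A/D\ge\theta M/2\ge M^{7/8}/2$. Each nonzero non-primitive lattice vector in $\Sigma$ is $d$ times a lattice vector in $\Sigma/d$, for some integer $2\le d\le M^{3/4}$. By (L2), the number of primitive vectors in $\Sigma$ is at least
\[
\frac AD\Bigl(1-\sum_{d\ge2}d^{-2}\Bigr)-O(M^{3/4}\log M)\ \ge\ \frac{\theta M}{6},
\]
since $2-\pi^2/6>1/3$ and $M_0$ is large. So each remaining line with an arc as in the statement contains at least $\theta M/6\ge2$ points of $B$. By the Szemer\'edi--Trotter theorem, the number of these lines is
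\[
O\Bigl(\frac{\delta^2H^6}{\theta^3M^3}+\frac{H^3}{\theta M}\Bigr)=O\bigl((\theta^{-3}\delta^2+M^{-7/8})H'^3\bigr).
\]
The dual statement is the same statement about integer vectors.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:main}
For all integers $n\ge3$ we have $\cost(n)\le\log_4\log n+C$.
\end{lemma}

\begin{proof}
Let $j_0$ be a large absolute constant. For $j\ge j_0$ put $M_j:=j^{16}$ and
\[
H_{j_0}:=3M_{j_0}^2,\qquad H_j':=H_j^2/M_j,\qquad H_{j+1}:=H_j'^{\,2}/M_j=H_j^4/M_j^3.
\]
Since $M_j^5\ge M_{j+1}^2$, we have $H_{j+1}/M_{j+1}^2\ge(H_j/M_j^2)^4$, and so
\begin{equation}\label{eq:H}
H_j\ge M_j^2\cdot 3^{4^{j-j_0}}.
\end{equation}
Put $r_{j_0}:=1/2$ and $r_{j+1}:=r_j-j^{-2}$, so that $r_j\ge1/4$ for all $j$. Let $D_j$ be the closed disc of angular radius $r_j$ about $(1,1,1)$. It lies in $\inter T$, because $1/2<\arcsin(1/\sqrt3)$. By Lemma~\ref{lem:basis} there is a $k_0$ such that $S_{k_0+j_0}$ contains the finitely many rational points of $D_{j_0}$ with norm at most $H_{j_0}$.

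Let $B_j$ be the set of rational points of $D_j$ with norm at most $H_j$ that are not in $S_{k_0+j}$. We claim that
\begin{equation}\label{eq:B}
|B_j|\le j^{-6}H_j^3 .
\end{equation}
This holds for $j_0$. Assume it for $j$. Call a rational line of norm at most $H_j'$ \emph{bad} if it meets $D_{j+1}$, but no segment between two distinct points of $S_{k_0+j}$ on the line covers its chord in $D_{j+1}$. The two arcs of length $j^{-2}$ adjacent to this chord lie in $D_j$. If the line is bad, one of them contains no point of $S_{k_0+j}$. By Lemma~\ref{lem:halfstep} with $\theta=j^{-2}=M_j^{-1/8}$, the number of bad lines is at most
\[
C(j^{6}j^{-12}+j^{-8})H_j'^{\,3}\le Cj^{-6}H_j'^{\,3}.
\]
If a point of $D_{j+1}$ lies on two rational lines of norm at most $H_j'$ that are not bad, then it belongs to $S_{k_0+j+1}$. So the pencil through any point of $B_{j+1}$ contains an arc of length~$1$ in which all rational lines of norm at most $H_j'$ are bad. The dual form of Lemma~\ref{lem:halfstep} gives
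\[
|B_{j+1}|\le C(j^{-12}+j^{-8})H_{j+1}^3\le(j+1)^{-6}H_{j+1}^3,
\]
as the constants here are absolute and $j_0$ is large. This proves \eqref{eq:B}.

A point of norm $r$ is represented by at most $2H_j/r$ integer vectors of length at most $H_j$. We treat the points with $r\le j^{-2}H_j$ separately from the others. The number of integer vectors of length at most $H_j$ that represent points of $B_j$ is then at most
\[
\sum_{w\in\Z^3,\ 0<|w|\le j^{-2}H_j}\frac{2H_j}{|w|}+2j^2|B_j|=O(j^{-4}H_j^3).
\]
The vectors of length at most $H_j$ with positive coordinates and direction in $D_j$ fill a region containing a ball of radius $2\gamma H_j$, with an absolute constant $\gamma>0$. Let $n\le\gamma H_j$, and let $w$ range over the integer vectors in the concentric ball of radius $\gamma H_j$. There are at least $cH_j^3$ of them. So if $j$ exceeds an absolute constant, we can choose $w$ such that none of $w$, $w+e_2$, $w+ne_2$ represents a point of $B_j$.

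These three points belong to $S_{k_0+j}$. Write them as $(1,s,t)$, $(1,s',t)$ and $(1,s'',t)$. The two moves and the formulas in the first paragraph of the proof of Lemma~\ref{lem:field} recover $s$, $s'$ and $s''$ by a bounded number of operations, so these numbers have cost at most $j+C$. By Lemma~\ref{lem:arith} the same holds for
\[
n=\frac{s''-s}{s'-s}.
\]
By \eqref{eq:H} we can take $j\le\log_4\log n+C$.
\end{proof}

\section{Intersection points outside the slow set}\label{sec:spread}

We now carry the inequality of Lemma~\ref{lem:field} from the triangle to the rest of~$K$.

\begin{definition}
A set $U\subseteq K$ is \emph{fast} if there is a constant $C$ such that $\gen(x)\le\cost(x)+C$ for all $x\in\Pi\cap U$. A \emph{projection} is a central projection from a point of $\Pi$ onto an $F$-line that does not contain this point.
\end{definition}

The set $\inter T$ is fast, and so is a finite union of fast sets. A fixed projection is given by a matrix over $F$, so by Lemma~\ref{lem:arith} it raises the cost of a point by at most a constant. This gives the following rule.
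\begin{itemize}
\item[($*$)] Suppose that each $x\in U$ is the only common point of two segments, and that each of the four endpoints is either a fixed point of $\Sinfty$, or the image of $x$ under a fixed projection that maps $U$ into a fast set. Then $U$ is fast.
\end{itemize}
Every edge of $K$ has its endpoints in $S_2$, so it may serve as one of the two segments.

\begin{lemma}\label{lem:fast}
Every compact subset of $K\setminus Z$ is fast.
\end{lemma}

\begin{proof}
It suffices to show that each $v\in K\setminus Z$ has a fast neighborhood in $K$.

\smallskip\noindent
\emph{Case 1: $v$ is an interior point.}
The points $a$ such that $v$ lies strictly between $a$ and a point of $\inter T$ form an open cone with apex $v$. This cone meets $\inter K$. By density it contains points $a_1,a_2\in\Sinfty$ that are not collinear with $v$. Choose an $F$-line that crosses the ray from $a_i$ through $v$ in a point of $\inter T$ beyond $v$, and let $\varphi_i$ be the projection from $a_i$ onto it. For $x$ near $v$ we have $\varphi_i(x)\in\inter T$, and the two segments $a_i\varphi_i(x)$ cross in $x$. Apply~($*$).

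\smallskip\noindent
\emph{Case 2: $v$ is an inner point of an edge $e$.}
Since $e$ is not outer, some $p\in S$ lies strictly on the far side of the line through $e$. The ray from $p$ through $v$ enters $\inter K$. By Case~1 there is a projection $\varphi$ from $p$ that maps the points $x\in K$ near $v$ into a fast set, with $x\in p\varphi(x)$. Taking $e$ as the second segment in ($*$), we see that a neighborhood of $v$ in $e$ is fast.

Now fix $a\in\Sinfty\cap\inter K$ not collinear with $p$ and $v$, and let $\psi$ be the projection from $a$ onto the line through $e$. Each $x\in K$ near $v$ is the only common point of $p\varphi(x)$ and $a\psi(x)$. Apply ($*$) again.

\smallskip\noindent
\emph{Case 3: $v$ is a vertex.}
Then $v$ is not blind, and neither edge at $v$ is outer. Use affine coordinates in which the angle at $v$ is the positive quadrant. There is a point $p=(p_1,p_2)\in S\setminus\{v\}$ with $p_1,p_2\le0$, and we may assume $p_2<0$. Just beyond $v$, the ray from $p$ through $v$ runs through the interior of $K$ or along the vertical edge. Let $\varphi$ be the projection from $p$ onto an $F$-line that crosses the ray there. The point $\varphi(v)$ has a fast neighborhood in $K$ by Case~1 or~2. For $x=(t,0)$ with small $t\ge0$, the vector $x-p$ has nonnegative coordinates. Hence $\varphi(x)$ lies in the quadrant, and so in that neighborhood. By ($*$), a neighborhood of $v$ in the horizontal edge is fast.

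Since the vertical edge is not outer, some $q=(q_1,q_2)\in S$ has $q_1<0$. If $q_2\le0$, we repeat the argument with the axes exchanged. If $q_2>0$, the ray from $q$ through $(0,t)$ goes on to hit the horizontal edge near $v$, for small $t\ge0$, and ($*$) applies with the projection from $q$ onto that edge. In both cases a neighborhood of $v$ in the vertical edge is fast.

Finally, choose $a_1,a_2\in\Pi\setminus\{v\}$ such that the lines from these points to $v$ are distinct and have negative slope. For $x\in\inter K$ near $v$, the line through $a_i$ and $x$ cuts out a chord of $K$ whose ends lie on the two edges, near $v$. These ends are projections of $x$, and the two chords cross in $x$. One more application of ($*$) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The inclusion ``$\subseteq$'' follows from Theorem~\ref{thm:GK} and Lemma~\ref{lem:boundary}.1. A point of the right-hand side lies in $S$, is a blind vertex, or lies in $\Pi\cap(K\setminus Z)$. Blind vertices belong to $S$. The points of $\Pi=\PP^2(F)$ have finite cost, so those in $K\setminus Z$ have finite generation by Lemma~\ref{lem:fast}. If $S\subset\Q^2$, then $\Pi$ and the basis $e_1,e_2,e_3$ are rational, so $F=\Q$ and $\Pi$ is the whole rational projective plane.
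\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
We use the following standard properties of heights, see~\cite[Chapter~1]{BG}. A fixed linear change of coordinates alters $h$ by $O(1)$. Conjugate numbers have equal height. The sum and the product of two numbers, and the cross product of two independent vectors, have height at most the sum of the two heights plus $\log2$.

The common point of two lines, each given by two points, is a cross product of two cross products. So one step of the iteration with whole lines raises the largest height from $H$ to at most $4H+3\log2$. A point $x$ produced by that iteration in $k$ steps therefore satisfies
\begin{equation}\label{eq:lowerheight}
k\ge\log_4(1+h(x))-C.
\end{equation}
In particular this holds with $k=\gen(x)$.

The field $F$ is contained in the field generated by the coordinates of $S$, so it is a number field. Fix a basis $(\omega_i)$ of $F$ over $\Q$, with dual basis $(\omega_i^*)$ for the trace form. Represent $x\in\Pi$ by a vector in $F^3$ with one coordinate equal to~$1$. Each coordinate $t$ has height at most $h(x)+C$. We have $t=\sum q_i\omega_i$, where the rational numbers $q_i=\operatorname{Tr}(t\omega_i^*)$ have height at most $C(1+h(x))$. Applying Lemma~\ref{lem:main} to their numerators and denominators, and then Lemma~\ref{lem:arith}, we get $\cost(x)\le\log_4(1+h(x))+C$. By Lemma~\ref{lem:fast} the same bound holds for $\gen(x)$ if $x\in U$. Together with \eqref{eq:lowerheight} this proves both assertions.
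\end{proof}

For arbitrary real starting points we obtain the following density estimate.

\begin{lemma}\label{lem:dense}
Let $U\subseteq K\setminus Z$ be compact. There are $c,C>0$ such that, for all $k\ge2$, every $x\in U$ is within distance
\[
\varepsilon_k:=C\exp(-c\,4^k)
\]
of a point of $S_k\cap K$. If $x$ lies on an edge of $K$, this point can be chosen on that edge.
\end{lemma}

\begin{proof}
Represent the vertices of $K$ by positive vectors $v_1,\dots,v_r\in F^3$. Write $x=\sum\lambda_iv_i$ with $\lambda_i\ge0$ and $\sum\lambda_i=1$. For large $n$, the point $x_n:=\sum\lfloor n\lambda_i\rfloor v_i$ lies in $\Pi\cap K$, lies on every edge that contains $x$, and has distance at most $C/n$ from $x$. So it belongs to a fixed compact neighborhood of $U$ in $K\setminus Z$. By Lemmas~\ref{lem:arith}, \ref{lem:main} and~\ref{lem:fast}, $\gen(x_n)\le\log_4\log n+C$. For large $k$ we take $n=\lfloor\exp(c\,4^k)\rfloor$ with a small $c$. The remaining values of $k$ are covered by enlarging $C$.
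\end{proof}

\section{Density near the slow set}\label{sec:rate}

We begin with blind vertices. The upper bound uses the zigzag between two edges that appears in~\cite[Lemma~9]{GK} and in~\cite{KK}. The lower bound shows that no other construction is essentially faster.

\begin{lemma}\label{lem:vertex}
Let $v$ be a blind vertex, let $\mu$ be as in Lemma~\ref{lem:boundary}, and put $\tau_k:=1+\mu+\dots+\mu^{k-1}$. Then $\rho_k(U)=\Theta(1/\tau_k)$ for every sufficiently small neighborhood $U$ of $v$ in $K$.
\end{lemma}

\begin{proof}
We use the coordinates of Lemma~\ref{lem:boundary}.3 and put $g(x,y):=x+y$. Since $K\subseteq Q$, we have $S_k\setminus Q=\{L,N\}$ for all $k$. The segment from $z=(x,y)\in Q\setminus\{v\}$ to $L$ leaves $Q$ at the point $(0,y')$ with
\begin{equation}\label{eq:exit}
y'=\frac{x+\mu y}{ax+\mu}\ \ge\ \frac{g(z)}{a\,g(z)+\mu}.
\end{equation}
A symmetric formula holds for $N$.

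\smallskip\noindent
\emph{Lower bound.}
Let $g_k$ be the minimum of $g$ on $(S_k\cap Q)\setminus\{v\}$. A point $p\in S_{k+1}\setminus S_k$ lies in $Q\setminus\{v\}$, and one of the two segments that define it avoids $v$. This segment is not $LN$. If both its ends are in $Q$, then $g(p)\ge g_k$. Otherwise we use \eqref{eq:exit}. In all cases
\[
1/g_{k+1}\le\mu/g_k+\max(a,b).
\]
Hence $g_k\ge c/\tau_k$. For large $k$ the point $(c/(2\tau_k),0)$ lies in $U$, and its distance from $S_k$ is at least a constant times $1/\tau_k$.

\smallskip\noindent
\emph{Upper bound.}
Fix $s_0$ such that $(1/s,0)$ and $(0,1/s)$ are inner points of the two edges at $v$ for all $s\ge s_0$. These edges are not outer, because of $L$ and $N$. By \eqref{eq:exit}, one step leads from $(1/s,0)$ to $(0,1/(\mu s+a))$, and a second step leads to $(1/\psi(s),0)$, where
\[
\psi(s):=\mu^2s+\mu a+b.
\]
Note that $\psi^j(s)\ge c\,\tau_{2j+1}$ for $s\ge s_0$.

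Let $s\ge2s_0$, and write $s=\psi^j(u)$ with $j\ge0$ and $u\in[2s_0,\psi(2s_0)]$. By Lemma~\ref{lem:dense} there is a constant $i_0$ such that for each $i\ge i_0$ we find $\tilde u\ge s_0$ with $|u-\tilde u|\le C\varepsilon_i$ and $(1/\tilde u,0)\in S_i$. If $i:=k-2j\ge i_0$, then $(1/\psi^j(\tilde u),0)\in S_k$ and
\[
\Bigl|\frac1{\psi^j(\tilde u)}-\frac1s\Bigr|\le\frac{C\mu^{2j}\varepsilon_i}{\tau_{2j+1}^2}\le\frac{C\varepsilon_i}{\tau_{2j+1}}\le\frac{C\varepsilon_i\tau_i}{\tau_k}\le\frac C{\tau_k}.
\]
Here we used $\tau_k\le\tau_{2j+1}\tau_i$. If $k-2j<i_0$, then $1/s\le C/\tau_k$, and $v$ itself is close enough. So each point near $v$ on the horizontal edge is within $C/\tau_k$ of a point of $S_k$ on that edge. The same holds for the vertical edge.

Now let $k$ be large, and let $p\in K$ with $g(p)\le1/(2s_0)$. If $g(p)$ is less than a large constant times $1/\tau_k$, we approximate $p$ by $v$. Otherwise we approximate $(g(p),0)$ and $(0,g(p))$ on the two edges. This gives a chord of $Q$ with ends in $S_k\setminus\{v\}$, on which $g=g(p)+O(1/\tau_k)$. The ray from $v$ through $p$ hits the compact set $Q\cap\{g=1/s_0\}\subseteq K\setminus Z$ in a point, which is within $\varepsilon_k$ of some $q\in S_k\cap K$. The segment $vq$ crosses the chord at distance $O(\varepsilon_k+1/\tau_k)=O(1/\tau_k)$ from $p$.
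\end{proof}

Next we fix an outer edge. Here a zigzag need not be the fastest way to approach the edge. Choose affine coordinates such that $S\subset\{y\ge0\}$ and the points of $S$ on the corresponding side are $P_i=(x_i,0)$, with $x_0<\dots<x_m$ and $m\ge3$. By Lemma~\ref{lem:boundary}.1, the set $S_k^+:=S_k\setminus\{P_0,\dots,P_m\}$ lies in the half plane $y>0$. On this half plane we use the projective chart
\[
(\xi,\eta):=(x/y-\xi_0,\ 1/y-\eta_0).
\]
It maps segments to segments, and it turns the segment from a point $z$ to $P_i$ into the ray from $z$ with direction $d_i:=(x_i,1)$. The linear function $f_i:=\xi-x_i\eta$ is constant along such a ray.

We choose $\xi_0,\eta_0$ so that $\min f_1=\max f_{m-1}=0$ on $S_1^+$, and we put
\[
W:=\{f_1\ge0\ge f_{m-1}\}=\{sd_1+td_{m-1}\mid s,t\ge0\}.
\]
The two inequalities correspond to half planes of the original plane that contain $S\setminus\{P_0\}$ and $S\setminus\{P_m\}$, respectively. So $W$ contains $K\cap\{y>0\}$ and all the sets $S_k^+$.

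Fix $t_0\ge1$ that exceeds $\eta$ on $S_1^+$. Each boundary ray of $W$ contains a point of $S_1^+$, so its part with $\eta\ge t_0$ lies on a segment spanned by $S$. The vectors $d_0$ and $d_m$ are positive multiples of $\kappa d_1-d_{m-1}$ and $\kappa'd_{m-1}-d_1$, where
\[
\kappa:=\frac{x_{m-1}-x_0}{x_1-x_0}>1,\qquad\kappa':=\frac{x_m-x_1}{x_m-x_{m-1}}>1.
\]
Following the rays with directions $d_0$ and $d_m$ to the boundary of $W$, we get for $s+t\ge t_0$
\begin{equation}\label{eq:proj}
sd_1+td_{m-1}\in S_k^+\ \Longrightarrow\ (s+\kappa t)d_1,\ (\kappa's+t)d_{m-1}\in S_{k+1}^+.
\end{equation}
By density, $\Sinfty$ contains a point with $\eta\ge t_0$. Repeating \eqref{eq:proj} gives points of $\Sinfty$ that tend to infinity on both boundary rays. By Theorem~\ref{thm:GK} and convexity, $K$ contains all points of $W$ with sufficiently large $\eta$.

\begin{lemma}\label{lem:growth}
There is a number $\mu>1$, depending only on $x_0,\dots,x_m$, such that the maximum of $\eta$ on $S_k^+$ is $\Theta(\mu^k)$.
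\end{lemma}

\begin{proof}
Let $\alpha_l$ and $\beta_l$ be the maxima of $f_l$ and $-f_l$ on $S_k^+$, and let $\alpha_l'$ and $\beta_l'$ be the same for $S_{k+1}^+$. We claim that
\begin{equation}\label{eq:rec}
\begin{aligned}
\alpha_l'&=\max\Bigl(\alpha_l,\ \max_{l<i<j}\frac{(x_j-x_l)\alpha_i+(x_i-x_l)\beta_j}{x_j-x_i}\Bigr),\\
\beta_l'&=\max\Bigl(\beta_l,\ \max_{i<j<l}\frac{(x_l-x_j)\alpha_i+(x_l-x_i)\beta_j}{x_j-x_i}\Bigr).
\end{aligned}
\end{equation}
We have $f_l\le\alpha_l$ on all segments spanned by $S_k^+$, and on all rays from $S_k^+$ with a direction $d_i$, $i\le l$. So a new point with $f_l>\alpha_l$ is the crossing of two rays with directions $d_i,d_j$, where $l<i<j$. At this point $f_i\le\alpha_i$ and $-f_j\le\beta_j$. The identity
\[
(x_j-x_i)f_l=(x_j-x_l)f_i-(x_i-x_l)f_j
\]
gives ``$\le$'' in the first formula. For ``$\ge$'', take $z,z'\in S_k^+$ with $f_i(z)=\alpha_i$ and $-f_j(z')=\beta_j$. Let $p$ be the point with $f_i(p)=\alpha_i$ and $-f_j(p)=\beta_j$. Since $f_i-f_j=(x_j-x_i)\eta$, we have $\eta(p)\ge\eta(z),\eta(z')$. Thus $p$ lies on the ray from $z$ with direction $d_i$ and on the ray from $z'$ with direction $d_j$, and so $p\in S_{k+1}^+$. The second formula is symmetric.

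We have $\alpha_{m-1}=\beta_1=0$ for all $k$. Hence \eqref{eq:rec} says that the nonnegative vectors
\[
w_k:=(\alpha_0,\dots,\alpha_{m-2},\beta_2,\dots,\beta_m)
\]
satisfy $w_{k+1}=\Phi(w_k)$, for a map $\Phi$ that depends only on the $x_i$. This map is continuous, monotone and positively homogeneous, and $\Phi(w)\ge w$.

We now follow the usual Perron--Frobenius argument. Brouwer's theorem, applied to $w\mapsto\Phi(w)/\|\Phi(w)\|_1$ on the standard simplex, gives a nonzero $w\ge0$ with $\Phi(w)=\mu w$ and $\mu\ge1$. In \eqref{eq:rec}, each of $\alpha_0,\dots,\alpha_{m-2}$ occurs with a positive coefficient in $\beta_m'$, and each of $\beta_2,\dots,\beta_m$ occurs in $\alpha_0'$. Also $\beta_m$ occurs in each of $\alpha_0',\dots,\alpha_{m-2}'$, and $\alpha_0$ in each of $\beta_2',\dots,\beta_m'$. So all coordinates of $w$ are positive.

Once $S_k^+$ contains nonzero points on both boundary rays of $W$, all coordinates of $w_k$ are positive too. Then $w_k$ lies between two positive multiples of $w$, and monotonicity gives $c\mu^kw\le w_k\le C\mu^kw$ for all larger $k$. On $W$ the functions $f_0$ and $\eta$ agree up to bounded factors, so the maximum of $\eta$ is $\Theta(\mu^k)$. It is unbounded, and hence $\mu>1$.
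\end{proof}

It remains to show that the process fills the region along the whole outer edge as quickly as its foremost point advances.

\begin{lemma}\label{lem:edge}
With $\mu$ as in Lemma~\ref{lem:growth}, $\rho_k(U)=\Theta(\mu^{-k})$ for every sufficiently small neighborhood $U$ of the outer edge in $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:growth}, $y\ge c\mu^{-k}$ on $S_k^+$. Any fixed point of the outer edge that is not in $S$ therefore gives the lower bound.

For the upper bound put
\[
E_k:=\{t\ge t_0\mid td_1\in S_k^+\},\qquad \nu:=\kappa\kappa',\qquad \delta:=\mu^{-4}/4.
\]

\smallskip\noindent
\emph{Step 1: If $s,t\in E_k$, then $s+\nu t\in E_{k+3}$.}
By \eqref{eq:proj}, $\kappa'td_{m-1}\in S_{k+1}^+$. The ray from this point with direction $d_1$ crosses the ray from $sd_1$ with direction $d_{m-1}$ in $sd_1+\kappa'td_{m-1}$. Apply \eqref{eq:proj} once more.

\smallskip\noindent
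\emph{Step 2: For all large $t$ and all $k\ge\log_\mu t+C$, the set $E_k$ meets the interval $[(1-2\delta)t,(1-\delta)t]$.}
Consider the starting configuration
\[
Y:=\{P_0,\dots,P_m,\ t_0d_1,\ \kappa't_0d_{m-1}\}.
\]
Rule \eqref{eq:proj} holds for $Y$ when $s+t\ge\kappa't_0$. As before, it produces points tending to infinity on both boundary rays. So $Y$ is not exceptional, and $K(Y)$ contains all points of $W$ with large $\eta$. By Theorem~\ref{thm:GK} and \eqref{eq:proj}, the numbers $\lambda$ with $\lambda d_1\in Y_\infty$ are dense in some half line $[A,\infty)$, $A>0$.

A dilation about the origin of the chart preserves segments and rays, and fixes the $P_i$. If $\sigma\in E_j$, then the image of $Y$ under the dilation with factor $\sigma/t_0$ lies in $S_{j+1}$. Therefore
\begin{equation}\label{eq:dilate}
\sigma\in E_j,\quad \lambda\ge t_0,\quad\lambda d_1\in Y_i\quad\Longrightarrow\quad\sigma\lambda/t_0\in E_{j+i}.
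\end{equation}
By Lemma~\ref{lem:growth} and \eqref{eq:proj}, $E_j$ contains a number $\sigma_j=\Theta(\mu^j)$ for all large $j$. Given a large $t$, take the largest $j$ with $u:=tt_0/\sigma_j\ge2A$. Then $j\le\log_\mu t+C$, and $u\le A'$ for a constant $A'$. We may assume $A\ge t_0$. For some fixed $i$, the numbers $\lambda$ with $\lambda d_1\in Y_i$ meet every subinterval of $[A,A']$ of length $2\delta A$. So one of them lies in $[(1-2\delta)u,(1-\delta)u]$, and \eqref{eq:dilate} proves Step~2.

\smallskip
Fix $t_1>t_0$ such that, for all $t\ge t_1$, Step~2 applies and $td_1$ is an inner point of an edge of $K$. This edge is not outer, since $P_0$ lies beyond it. Put $\Lambda:=\max(\nu,\mu)$.

\smallskip\noindent
\emph{Step 3: There is a constant $C_1$ such that $\dist(t,E_k)\le\Lambda^{-i}$ for all $t\ge t_1$ and all integers $i\ge0$ and $k\ge\log_\mu t+i+C_1$.}
For $t_1\le t\le\nu t_1/\delta$ this follows from Lemma~\ref{lem:dense} if $C_1$ is large, since then $C\varepsilon_k\le\Lambda^{-k}$. For larger $t$ we use induction on $\lfloor\log_\mu t\rfloor$, for all $i$ simultaneously. If $C_1$ is large, Step~2 gives $s\in E_{k-3}$ with $\delta t\le t-s\le2\delta t$. The number $t':=(t-s)/\nu$ satisfies $t_1\le t'\le\mu^{-4}t$, and so
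\[
k-3\ge\log_\mu t'+(i+1)+C_1.
\]
By induction some $t''\in E_{k-3}$ is within $\Lambda^{-i-1}$ of $t'$. By Step~1, $s+\nu t''\in E_k$, and this number is within $\nu\Lambda^{-i-1}\le\Lambda^{-i}$ of $t$.

\smallskip\noindent
\emph{Step 4: Conclusion.}
Let $p=sd_1+td_{m-1}\in W$, where $\eta=s+t$ exceeds a large constant. This point lies on the ray from $(s+t/\kappa')d_1$ with direction $d_m$, and on the ray from $(s/\kappa+t)d_{m-1}$ with direction $d_0$. Suppose that
\[
i:=\lfloor k-2-C_1-\log_\mu\eta\rfloor\ge0.
\]
By Step~3 and \eqref{eq:proj}, each of the two starting points is within $O(\mu^{-i})$ of a point of $S_{k-1}^+$ on the same boundary ray of $W$. The lines through these two new points with directions $d_m$ and $d_0$ meet in a point $\tilde p$ within $O(\mu^{-i})$ of $p$. If $\tilde p\in W$, then it lies on both rays, and so in $S_k^+$. If not, then $s$ or $t$ is $O(\mu^{-i})$, and one of the two new points is itself within $O(\mu^{-i})$ of $p$.

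These distances are measured in the chart. On the far part of $W$, the derivative of the inverse of the chart has norm $O(1/\eta)$. So in the original plane
\[
\dist(p,S_k)=O(\mu^{-i}/\eta)=O(\mu^{-k}).
\]
The points of $U$ not covered by this argument have $y=O(\mu^{-k})$. For large $k$, moving such a point by $O(\mu^{-k})$ towards a fixed interior point of $K$ gives a point that is covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $U\subseteq K\setminus Z$ be compact with nonempty interior. Lemma~\ref{lem:dense} gives $\rho_k(U)\le\exp(-c\,4^k)$ for large $k$. On the other hand $|S_{k+1}|\le|S_k|^4$, so $|S_k|\le|S|^{4^{k-1}}$. The discs of radius $\rho_k(U)$ about the points of $S_k$ cover $U$, and comparing areas gives $\rho_k(U)\ge\exp(-C4^k)$. This proves the first assertion, and with $U=K$ it proves case~3.

If $Z\ne\emptyset$, cover $K$ by small neighborhoods of the finitely many blind vertices and outer edges, together with one compact subset of $K\setminus Z$. Then $\rho_k(K)$ is the largest of the corresponding values. By Lemma~\ref{lem:vertex}, a blind vertex contributes $\Theta(1/k)$ if its number $\mu$ equals~$1$, and $\Theta(\mu^{-k})$ otherwise. By Lemma~\ref{lem:edge}, an outer edge contributes $\Theta(\mu^{-k})$ with $\mu>1$. The compact set contributes at most $\varepsilon_k$. By Lemma~\ref{lem:boundary}.4, the value $\mu=1$ occurs exactly in case~1. In case~2 the smallest $\mu$ determines the rate.
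\end{proof}

\begin{thebibliography}{9}

\bibitem{BG}
E.~Bombieri and W.~Gubler.
\newblock {\em Heights in Diophantine Geometry}.
\newblock Cambridge University Press, 2006.

\bibitem{Cardo}
C.~Card\'o.
\newblock Finite versus uncountable convex lattices from point configurations.
\newblock arXiv:2604.09786, 2026.

\bibitem{CW}
J.~Cooper and M.~Walters.
\newblock Iterated point-line configurations grow doubly-exponentially.
\newblock {\em Discrete Comput. Geom.}, 43:554--562, 2010.

\bibitem{Junk}
D.~Eppstein.
\newblock The Geometry Junkyard: Dilation-free planar graphs.
\newblock Web page, 1997.

\bibitem{GK}
A.~Gr\"une and S.~Kamali.
\newblock On the density of iterated line segment intersections.
\newblock {\em Comput. Geom. Theory Appl.}, 40:23--36, 2008.
\newblock Statement numbers refer to arXiv:math/0512158.

\bibitem{HR}
C.~Hillar and D.~Rhea.
\newblock A result about the density of iterated line intersections in the plane.
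\newblock {\em Comput. Geom. Theory Appl.}, 33(3):106--114, 2006.

\bibitem{IR}
D.~Ismailescu and R.~Radoi\v{c}i\'c.
\newblock A dense planar point set from iterated line intersections.
\newblock {\em Comput. Geom. Theory Appl.}, 27(3):257--267, 2004.

\bibitem{KK}
R.~Klein and M.~Kutz.
\newblock The density of iterated crossing points and a gap result for triangulations of finite point sets.
\newblock In {\em Proc. 22nd Symposium on Computational Geometry}, pages 264--272. ACM Press, 2006.

\bibitem{ST}
E.~Szemer\'edi and W.~T. Trotter.
\newblock Extremal problems in discrete geometry.
\newblock {\em Combinatorica}, 3:381--392, 1983.

\end{thebibliography}
\end{document}
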